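\documentclass[reqno,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Emin}{E_\varepsilon^{(p)}(\mathcal A_F)}
\newcommand{\di}{\,\mathrm d}
\newcommand{\qc}{{\rm qc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\osc}{osc}

\title{Energy scaling of the singularly perturbed four-gradient problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
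We classify the energy scaling of singularly perturbed $L^p$-energies, $1\le p<\infty$, for all sets of four $2\times2$ matrices without rank-one connections. For data which lie in the quasiconvex hull but are not wells, exactly two regimes occur. Every non-degenerate $T_4$-configuration, diagonal or not, satisfies lower and upper bounds of the form $\exp(-C(p\log\varepsilon^{-1})^{1/2})$, as the Tartar square does. Every degenerate $T_4$-configuration obeys a much slower law: its minimal energy is of order $(\log\varepsilon^{-1})^{-2p}$, up to a power of $\log\log\varepsilon^{-1}$. The first lower bound extends to four matrices of any size, and so quantifies the rigidity theorem of Chleb\'ik and Kirchheim. The lower bounds are proved in real space. They rest on a linear stability estimate for the hyperbolic Monge--Amp\`ere equation and, in the degenerate case, on the almost concavity of a one-dimensional denoising energy.
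\end{abstract}

\maketitle

\section{Introduction}
The stress-free states of a solid with finitely many phases are modelled by the differential inclusion
\begin{equation}\label{eq:incl}
\nabla u(x)\in K\quad\text{for almost every }x\in\Omega,
\end{equation}
where $\Omega\subset\R^d$ is a domain and $K\subset\R^{m\times d}$ is the set of wells, see \cite{M99}. We are concerned with the \emph{four-gradient problem}
\begin{equation}\label{eq:K}
K=\{A_1,\dots,A_4\},\qquad \rank(A_i-A_j)\ge2\quad\text{for }i\ne j.
\end{equation}
Four is the only number of incompatible wells for which exact solutions are always rigid while approximate solutions may be flexible \cite{K03}. Rigidity is the following theorem of {\sc Chleb\'ik and Kirchheim} \cite{CK02} (see \cite{B26} for a recent simplified proof).
\begin{itemize}
\item[(R)] \emph{Under \eqref{eq:K}, every Lipschitz solution of \eqref{eq:incl} is affine.}
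\end{itemize}
Flexibility means that the quasiconvex hull $K^\qc$ is larger than $K$. For $K\subset\R^{2\times2}$ as in \eqref{eq:K} there are two mechanisms for this. We call $K$ a \emph{non-degenerate $T_4$-configuration} if, after relabelling, there are matrices $J_i$ and numbers $\lambda_i\in(0,1)$ with
\begin{equation}\label{eq:T4}
\rank(A_i-J_i)=1,\qquad J_{i-1}=\lambda_iJ_i+(1-\lambda_i)A_i\qquad(i \bmod 4).
\end{equation}
The model example is the Tartar square $\{\pm\diag(1,3),\pm\diag(3,-1)\}$. We call $K$ a \emph{degenerate $T_4$-configuration} if there is a matrix $J$ in the convex hull of $K$ with $\rank(A_i-J)=1$ for all $i$. An example with $J=0$ is
\[
\begin{pmatrix}2&0\\0&0\end{pmatrix},\quad
\begin{pmatrix}0&0\\0&2\end{pmatrix},\quad
-\begin{pmatrix}1&1\\1&1\end{pmatrix},\quad
-\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\]
By the work of {\sc Sz\'ekelyhidi} \cite{S05} and of {\sc Faraco and Sz\'ekelyhidi} \cite{FS08}, there is no further mechanism.
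\begin{itemize}
\item[(F)] \emph{If $K\subset\R^{2\times2}$ satisfies \eqref{eq:K} and $K^\qc\neq K$, then $K$ is a non-degenerate or a degenerate $T_4$-configuration.}
\end{itemize}

The competition between rigidity and flexibility can be measured by adding a surface energy. We adopt the setting of \cite{RT22,Ma26}. For $\Omega=(0,1)^d$ let
\begin{gather*}
\mathcal A_F=\{u\in W^{1,p}_{\rm loc}(\R^d;\R^m): u(x)-Fx\text{ is $\Z^d$-periodic}\},\\
\Emin=\inf_{\chi\in BV(\Omega;K)}\ \inf_{u\in\mathcal A_F}\ \int_\Omega|\nabla u-\chi|^p\di x+\varepsilon\|D\chi\|_{TV(\Omega)}.
\end{gather*}
Recall that $F\in K^\qc$ if and only if $\inf_{u\in\mathcal A_F}\int_\Omega\dist^p(\nabla u,K)\di x=0$. This condition depends neither on $p$ nor on the lattice of periods. Our first result reads as follows.

\begin{theorem}[Lower bound]\label{thm:low}
Let $K\subset\R^{m\times d}$ satisfy \eqref{eq:K}, let $F\notin K$ and $p\in[1,\infty)$. There are positive constants $c_{\rm low}(K,F,p)$ and $C_{\rm low}(K,F)$ such that the following holds for small $\varepsilon$.
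\begin{itemize}
\item[(i)] In all cases, $\Emin\ge c_{\rm low}\exp\big(-C_{\rm low}(p\log\varepsilon^{-1})^{1/2}\big)$.
\item[(ii)] If $K\subset\R^{2\times2}$ is a degenerate $T_4$-configuration, then $\Emin\ge c_{\rm low}(\log\varepsilon^{-1})^{-2p}$.
\end{itemize}
\end{theorem}

For the Tartar square and $p=2$, {\sc R\"uland and Tribuzio} \cite{RT22} proved (i) with any exponent larger than $1/2$. {\sc Machill} \cite{Ma26} reached the exponent $1/2$ for $p\ge2$, with a constant in the exponent that grows linearly in $p$. Both proofs use that the wells are diagonal, which confines the Fourier transform of $\chi$ to narrow cones around two axes. Non-degenerate $T_4$-configurations, however, form an open subset of $(\R^{2\times2})^4$, see \cite{KZ06}. A typical one spans a three-dimensional space with a continuum of rank-one directions, and no such cones are available. We are not aware of an earlier lower bound for these configurations, or of any bound like (ii).

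The next theorem shows that both regimes are attained.

\begin{theorem}[Upper bound]\label{thm:upp}
Let $K\subset\R^{2\times2}$ satisfy \eqref{eq:K}, let $F\in K^\qc$ and $p\in[1,\infty)$. There are positive constants $c_{\rm upp}(K,F,p)$ and $C_{\rm upp}(K)$ such that the following holds for small $\varepsilon$.
\begin{itemize}
\item[(i)] If $K$ is a non-degenerate $T_4$-configuration, then
\[
\Emin\le c_{\rm upp}\exp\big(-C_{\rm upp}(p\log\varepsilon^{-1})^{1/2}\big).
\]
\item[(ii)] If $K$ is a degenerate $T_4$-configuration, then
\[
\Emin\le c_{\rm upp}\Big(\frac{\log\log\varepsilon^{-1}}{\log\varepsilon^{-1}}\Big)^{2p}.
\]
\end{itemize}
\end{theorem}

Bounds of type (i) go back to {\sc Winter} \cite{W97} and {\sc Chipot} \cite{C99}, and the factor $p^{1/2}$ was obtained for the Tartar square in \cite{Ma26}. The exponent $2p$ in (ii) has a simple origin. Moving the wells by $\delta^2$ opens a degenerate configuration into a non-degenerate one with $1-\lambda_i\sim\delta$. About $\delta^{-1}$ laminations are then needed to approach the wells, and only $\log\varepsilon^{-1}$ scales are at our disposal. Our competitors satisfy $u(x)=Fx$ on $\partial\Omega$, so both theorems also hold for Dirichlet data. Together with (F) they give a classification.

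\begin{corollary}
Let $K\subset\R^{2\times2}$ satisfy \eqref{eq:K}, let $F\notin K$ and $p\in[1,\infty)$. As $\varepsilon\to0$, exactly one of the following occurs:
\begin{itemize}
\item[(a)] $F\notin K^\qc$, and $\Emin\sim1$;
\item[(b)] $F\in K^\qc$, $K$ is a degenerate $T_4$-configuration, and $\Emin=(\log\varepsilon^{-1})^{-2p+o(1)}$;
\item[(c)] $F\in K^\qc$, $K$ is a non-degenerate $T_4$-configuration, and $-\log\Emin\sim(p\log\varepsilon^{-1})^{1/2}$.
\end{itemize}
Here $\sim$ denotes equality up to bounded factors.
\end{corollary}

Thus the law of the Tartar square governs every non-degenerate configuration, but it is not the only law for laminates of infinite order. What remains open is described in Remark~\ref{rem:open}.

We now comment on related work. The study of scaling laws for martensitic microstructure began with {\sc Kohn and M\"uller} \cite{KM94}. Fourier methods give lower bounds for laminates of higher order \cite{RT23} and for a $T_3$-structure of the divergence operator \cite{RRT23}, in each case for diagonal wells. Real-space arguments cover a second-order laminate for all $p\ge1$, see \cite{HMR26}. Degenerate $T_N$-configurations were studied in \cite{K03}. They have recently acquired physical interest, since {\sc Ball, Della Porta and Inamura} \cite{BDI26} explain the microstructure of the alloy ${\rm Ti}_{76}{\rm Nb}_{22}{\rm Al}_2$ by a degenerate $T_{12}$-configuration. Our results do not cover that set, but case (b) is its simplest analogue.

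The link between four gradients and the Monge--Amp\`ere equation, and the study of level sets of maps with vanishing Jacobian, are due to \cite{CK02}. In the non-degenerate case we turn the level set argument into a stability estimate which is linear in the $L^1$-error. Combined with (R), it shows that a fixed fraction of any mixture of phases survives over a long range of scales. In the degenerate case we prove that an $L^1$-error $\sigma$ lets the $L^1$-norm of the mollified derivative $\partial_1u_1$ grow by at most $C\sqrt\sigma$ per dyadic scale. The tool is a one-dimensional denoising problem in the spirit of \cite{ROF92}, regularized by the nonlocal oscillation functional of \cite{BKLMP10,CMP12}. Its minimal value turns out to be almost concave in the second variable, and it is periodic.

\section{Lower bound}
We write $L=\log\varepsilon^{-1}$. Until the last step of Subsection~\ref{sec:prooflow} we assume $m=d=2$. Subsections~\ref{sec:net} and~\ref{sec:persist} deal with non-degenerate configurations, and Subsection~\ref{sec:deg} with degenerate ones.

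\subsection{Reductions and normal forms}\label{sec:normal}
We extend $\chi$ periodically. Its total variation on the torus is at most $\|D\chi\|_{TV(\Omega)}+C$, and an error $C\varepsilon$ is negligible in all our bounds. Hence the substitutions $u(x)\mapsto M(u(Ux)-X_0Ux)$, with $M$ invertible and $U\in SL_2(\Z)$, only affect multiplicative constants.

We may also assume that
\begin{equation}\label{eq:lip}
u\text{ is smooth and }|\nabla u|\le\Lambda=\Lambda(K,F).
\end{equation}
Indeed, by Lipschitz truncation (see \cite[Proposition~A.1]{FJM02}, whose proof applies on the torus), $v=u-Fx$ agrees with a periodic $C\lambda$-Lipschitz map outside a set of measure $C\lambda^{-1}\int_{\{|\nabla v|>\lambda\}}|\nabla v|$. Choose $\lambda=\lambda(K,F)$ such that $|\nabla v|\le2|\nabla u-\chi|^p$ on $\{|\nabla v|>\lambda\}$, and mollify. The energy grows by at most a constant factor.

Let $\Pi(X)=\{(x,Xx):x\in\R^2\}\subset\R^4$. Given a splitting $\R^4=V\oplus W$ into two planes, we set
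\[
\mathcal H=\{X\in\R^{2\times2}:\Pi(X)\cap V\ne0,\ \Pi(X)\cap W\neq0\}.
\]
For $X\in\mathcal H$ both intersections are lines, and they span $\Pi(X)$. Two distinct elements of $\mathcal H$ are rank-one connected exactly if they share one of these lines. If $g$ and $h$ denote the components of $(x,u(x))$ in $V$ and $W$, then
\begin{equation}\label{eq:H}
\nabla u\in\mathcal H\iff\det\nabla g=\det\nabla h=0.
\end{equation}
Both determinants are null Lagrangians. In particular, $K\subset\mathcal H$ implies $K^\qc\subset\mathcal H$.

\begin{lemma}[Normal forms]\label{lem:normal}
{\rm(a)} If $K$ is a non-degenerate $T_4$-configuration, there is a splitting with $A_i,J_i\in\mathcal H$ for all $i$. The line $\Pi(J_{i-1})\cap\Pi(J_i)$ lies in $V$ for odd $i$ and in $W$ for even $i$.

{\rm(b)} If $K$ is a degenerate $T_4$-configuration, then after a substitution as above $J=0$ and
\begin{equation}\label{eq:degnormal}
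A_i=\varrho_i\,(1,-v_i)\otimes(1,-v_i),\qquad\varrho_i\ne0,\qquad v_i\ne v_j\text{ for }i\neq j.
\end{equation}
Any three wells are linearly independent, and $\sum_i\theta_iA_i=0$ for some $\theta_i>0$ with $\sum_i\theta_i=1$.
\end{lemma}

\begin{proof}
(a) By \eqref{eq:T4}, both $A_i-A_{i+1}$ and $J_{i-1}-J_{i+1}$ are combinations, with non-zero coefficients, of the rank-one matrices $A_i-J_i$ and $A_{i+1}-J_{i+1}$. As the first is invertible, so is the second. Therefore the lines $\ell_i=\Pi(J_{i-1})\cap\Pi(J_i)$ satisfy $\Pi(J_i)=\ell_i\oplus\ell_{i+1}$ and $\R^4=\ell_1\oplus\dots\oplus\ell_4$. Put $V=\ell_1\oplus\ell_3$ and $W=\ell_2\oplus\ell_4$. Since $A_i$ is an affine combination of $J_{i-1}$ and $J_i$, we have $\ell_i\subset\Pi(A_i)\subset\ell_{i-1}\oplus\ell_i\oplus\ell_{i+1}$. So $\Pi(A_i)$ also meets $\ell_{i-1}\oplus\ell_{i+1}$ in a line.

(b) Translate to $J=0$ and write $A_i=a_i\otimes b_i$. By \eqref{eq:K}, no two of the $a_i$ and no two of the $b_i$ are parallel. Hence any three wells are independent, and all weights in the convex combination $\sum_i\theta_iA_i=0$ are positive. The wells span a hyperplane, so $a_i\cdot Pb_i=0$ for all $i$ and some matrix $P\ne0$. If $P$ had rank one, this could hold for at most two indices. Thus $P$ is invertible, and $P^{-1}Ra_i$ is parallel to $b_i$, where $R$ is the rotation by $\pi/2$. So the matrices $P^{-1}RA_i$ are symmetric. A further substitution $A\mapsto U^TAU$ makes their upper left entries non-zero.
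\end{proof}

\subsection{A stability estimate for translation nets}\label{sec:net}
Near a regular point, a smooth solution of \eqref{eq:H} has a graph which is the sum of a curve in $V$ and a curve in $W$. We show that this structure is stable. No pointwise non-degeneracy of $\nabla g$ or $\nabla h$ is assumed.

\begin{lemma}[Linear stability]\label{lem:net}
Let $c_1,c_2\in\R$ and $\Lambda\ge1$, and let $Q=[-1,1]^2$ and $I=[-\frac12,\frac12]$. There are $\eta,C>0$ with the following property. Suppose that $g,h\colon Q\to\R^2$ are smooth and $\Lambda$-Lipschitz, and that
\[
x_1=g_1+c_1h_2,\qquad x_2=h_1+c_2g_2,\qquad|g-(x_1,0)|+|h-(x_2,0)|\le\eta\quad\text{on }Q.
\]
Then there are $C$-Lipschitz functions $\gamma,\tilde\gamma\colon I\to[-\eta,\eta]$ such that the map $Z(s,t)=(s+c_1\tilde\gamma(t),t+c_2\gamma(s))$ satisfies $[-\frac14,\frac14]^2\subset Z(I^2)\subset Q$ and
\begin{equation}\label{eq:net}
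\int_{I^2}|g(Z)-(s,\gamma(s))|+|h(Z)-(t,\tilde\gamma(t))|\di s\di t\le C\sigma,
\end{equation}
where $\sigma=\int_Q|\det\nabla g|+|\det\nabla h|\di x$.
\end{lemma}

\begin{proof}
Choose $\eta$ with $16\eta(1+|c_1|+|c_2|+\Lambda|c_1c_2|)\le1$.

\emph{Step 1 (Level curves).} For almost every $s\in I$, the set $\{g_1=s\}$ is a compact one-dimensional manifold in the strip $|x_1-s|\le\eta$. It has an odd number of endpoints on the bottom of $Q$, so it contains an arc $C_s$ from the bottom to the top. Let $\gamma_0(s)$ be a value of $g_2$ on $C_s$. The variation of $g_2$ along $C_s$ is at most $e(s)=\int_{\{g_1=s\}}|\mathrm dg_2|$. In the same way we obtain arcs $D_t\subset\{h_1=t\}$ from left to right, values $\tilde\gamma_0(t)$ of $h_2$ on $D_t$, and bounds $\tilde e(t)$. The coarea formula gives
\begin{equation}\label{eq:coarea}
\int_Ie\di s+\int_I\tilde e\di t\le\sigma.
\end{equation}
Only these regular levels are used below. Fix $t_-\in[-\frac12,-\frac14]$ and $t_+\in[\frac14,\frac12]$ with $\tilde e(t_\pm)\le4\sigma$.

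\emph{Step 2 (An area identity).} Let $s\ne s'$. Each of $D_{t_\pm}$ has a subarc which joins $C_s$ to $C_{s'}$ and meets these curves only at its ends. Together with subarcs of $C_s$ and $C_{s'}$, they bound a Jordan domain $G\subset Q$. For almost every $|y|<\frac18$, the line $x_2=y$ misses $D_{t_\pm}$ and crosses each of the other two sides of $G$ an odd number of times. It therefore contains a segment in $\overline G$ from $C_s$ to $C_{s'}$. Hence $\dist(C_s,C_{s'})\le4|G|$, and
\begin{equation}\label{eq:width}
|\gamma_0(s)-\gamma_0(s')|\le e(s)+e(s')+4\Lambda|G|.
\end{equation}
To bound $|G|$, we integrate the identity
\[
\mathrm dx_1\wedge\mathrm dx_2=\mathrm dg_1\wedge\mathrm dh_1+c_2\,\mathrm dg_1\wedge\mathrm dg_2-c_1\,\mathrm dh_1\wedge\mathrm dh_2-c_1c_2\,\mathrm dg_2\wedge\mathrm dh_2.
\]
By Stokes' theorem the first term contributes $\pm(s-s')(t_+-t_-)$. The next two contribute $O(\sigma)$. For the last one we compute $\int_{\partial G}g_2\di h_2$. The sides in $D_{t_\pm}$ give $O(\sigma)$. After an integration by parts, the side in $C_s$ gives
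\[
\pm\gamma_0(s)\big(\tilde\gamma_0(t_+)-\tilde\gamma_0(t_-)\big)+O(e(s)+\sigma),
\]
and the side in $C_{s'}$ gives the corresponding term with the opposite sign. As $|\tilde\gamma_0|\le\eta$, we find
\[
|G|\le|s-s'|+2\eta|c_1c_2|\,|\gamma_0(s)-\gamma_0(s')|+C(e(s)+e(s')+\sigma).
\]
We insert this in \eqref{eq:width} and absorb the second term. The result is
\begin{equation}\label{eq:almostlip}
|\gamma_0(s)-\gamma_0(s')|\le C_0\big(|s-s'|+e(s)+e(s')+\sigma\big).
\end{equation}

\emph{Step 3 (Conclusion).} Let $\gamma(s)$ be the truncation to $[-\eta,\eta]$ of
\[
\inf_{s'}\{\gamma_0(s')+C_0|s-s'|+C_0e(s')\}.
\]
This function is $C_0$-Lipschitz, and $|\gamma-\gamma_0|\le C_0(e+\sigma)$ by \eqref{eq:almostlip}. Define $\tilde\gamma$ likewise. The map $Z$ is continuous and $\frac18$-close to the identity, so the two inclusions follow from Brouwer's theorem. Finally, $C_s$ and $D_t$ meet in some point $z$, and there
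\[
|g(z)-(s,\gamma(s))|+|h(z)-(t,\tilde\gamma(t))|+|z-Z(s,t)|\le C(e(s)+\tilde e(t)+\sigma).
\]
Since $g$ and $h$ are Lipschitz, \eqref{eq:net} follows from \eqref{eq:coarea}.
\end{proof}

\subsection{Persistence of mixtures}\label{sec:persist}
For a square $Q$ we denote by
\[
\mu(Q)=1-\max_i\frac{|Q\cap\{\chi=A_i\}|}{|Q|}
\]
the volume fraction of the minority phases. We call $Q$ \emph{mixed} if $\mu(Q)\ge\frac18$. Observe that
\begin{equation}\label{eq:CZ}
Q\text{ contains disjoint mixed dyadic subsquares of total area at least }\mu(Q)|Q|.
\end{equation}
This is trivial if $Q$ is mixed. Otherwise let $A$ be the majority phase, and take the maximal dyadic subsquares in which $\{\chi\ne A\}$ has density at least $\frac18$. They cover almost all of this set. By maximality the density in each is below $\frac12$, so they are mixed.

\begin{proposition}[Persistence]\label{prop:persist}
Let $K$ be a non-degenerate $T_4$-configuration. There is $\kappa=\kappa(K,\Lambda)\in(0,1)$ with the following property. Let $u$ satisfy \eqref{eq:lip}, let $Q$ be a mixed square of side length $\ell$, and let $r=2^{-k}$ with $k\ge1$. If
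\[
\fint_Q|\nabla u-\chi|\di x\le\kappa r,
\]
then $Q$ contains disjoint mixed squares of side length at most $r\ell$ and of total area at least $\kappa|Q|$.
\end{proposition}

The point is that $\kappa$ does not depend on $r$.

\begin{proof}
By scaling let $Q=(0,1)^2$. In view of \eqref{eq:CZ} it suffices to show that $\sum\mu(Q')|Q'|\ge\kappa$, where $Q'$ runs over the dyadic squares of side $r$. Suppose that this fails for $u_n,\chi_n,r_n$ and $\kappa_n\to0$. Let $\bar\chi_n$ be equal to a majority phase of $\chi_n$ on each square of side $r_n$. Then
\begin{equation}\label{eq:contra}
\|\nabla u_n-\chi_n\|_{L^1}\le\kappa_nr_n,\qquad\|\chi_n-\bar\chi_n\|_{L^1}\to0.
\end{equation}
After subtracting constants and passing to a subsequence, $u_n\to u$ uniformly and $1_{\{\chi_n=A_i\}}\overset*\rightharpoonup\vartheta_i$. We have $\nabla u=\sum_i\vartheta_iA_i$ and $\int_Q\vartheta_i\le\frac78$. We will show that all $\vartheta_i$ take only the values $0$ and $1$. Then $u$ is a non-affine solution of \eqref{eq:incl}, which contradicts (R).

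If $r_n\not\to0$, then $\bar\chi_n$ is independent of $n$ along a subsequence, and the claim follows from \eqref{eq:contra}. So let $r_n\to0$. By \eqref{eq:H} and the weak continuity of determinants, $\nabla u\in\mathcal H$ almost everywhere. Fix a point $x_0$ at which $u$ is differentiable with $X_0=\nabla u(x_0)\in\mathcal H$. It suffices to prove the claim in a neighbourhood of $x_0$. From now on, constants may depend on $x_0$.

\emph{Step 1 (Coordinates).} Let $\pr\colon\R^4\to\R^2$ be the projection onto the variable $x$. Choose $\xi\in V$ and $\zeta\in W$ which span $\Pi(X_0)$. After an affine change of $x$, applied also to the wells, we may assume that $x_0=0$, $\pr\xi=e_1$ and $\pr\zeta=e_2$. We may also take $u(0)=0$. Complete $\xi$ and $\zeta$ to bases $\xi,\xi'$ of $V$ and $\zeta,\zeta'$ of $W$ with $\pr\xi'=c_2e_2$ and $\pr\zeta'=c_1e_1$, and write
\[
(x,u_n(x))=g_1\xi+g_2\xi'+h_1\zeta+h_2\zeta'.
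\]
The map $X_0x$ corresponds to $g=(x_1,0)$ and $h=(x_2,0)$. Dilations preserve Lipschitz constants. So after one fixed dilation, Lemma~\ref{lem:net} applies for all large $n$, with $\sigma\le C\kappa_nr_n$. Put $\rho_n=\kappa_n^{1/2}r_n$. We obtain $\gamma_n,\tilde\gamma_n$ and $Z_n$ with
\begin{equation}\label{eq:graph}
\big(Z_n,u_n(Z_n)\big)(s,t)=s\xi+\gamma_n(s)\xi'+t\zeta+\tilde\gamma_n(t)\zeta'+R_n(s,t),\qquad\|R_n\|_{L^1(I^2)}=o(\rho_n).
\end{equation}

\emph{Step 2 (Good squares).} Cover $Z_n(I^2)$ by a grid of squares $P$ of side $\rho_n$. Let $M$ be a constant which is large compared with the Lipschitz bound of $Z_n$. We call $P$ \emph{good of type $i$} if
\[
\fint_{MP}|\nabla u_n-A_i|+|\chi_n-A_i|\di x\le\tau_n.
\]
Since $\rho_n/r_n\to0$, by \eqref{eq:contra} we can choose $\tau_n\to0$ such that the other squares have total area $o(1)$. The points $(s,t)$ with $Z_n(s,t)\in P$ and $|R_n(s,t)|\le\rho_n$ lie in a ball of radius $C\rho_n$, by \eqref{eq:graph} and \eqref{eq:lip}. They therefore have measure at most $C|P|$. Consequently there is a set $G_n\subset I^2$ with $|I^2\setminus G_n|\to0$ such that, for $(s,t)\in G_n$,
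\begin{itemize}
\item $Z_n(s,t)$ lies in a good square, say of type $i_n(s,t)$;
\item $R_n=o(\rho_n)$, uniformly, at the points $(s,t)$, $(s+\rho_n,t)$ and $(s,t+\rho_n)$ of $I^2$.
\end{itemize}

\emph{Step 3 (The type is constant).} If $P$ is good of type $i$, then on $MP$ the map $u_n$ is uniformly $o(\rho_n)$-close to an affine map with gradient $A_i$. This follows from Poincar\'e's inequality and \eqref{eq:lip}. Taking a difference quotient in \eqref{eq:graph}, we see that for $(s,t)\in G_n$ the vector
\[
\xi+\frac{\gamma_n(s+\rho_n)-\gamma_n(s)}{\rho_n}\,\xi'\in V
\]
has distance $o(1)$ from $\Pi(A_{i_n(s,t)})$, and hence from the line $\Pi(A_{i_n(s,t)})\cap V$. These four lines are distinct by \eqref{eq:K}, and the vector is bounded away from zero. So for large $n$, on $G_n$, the type $i_n(s,t)$ is a function of $s$ alone. By symmetry it is also a function of $t$ alone. By Fubini's theorem it equals a constant $i_n$ outside a set of measure $o(1)$.

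The maps $Z_n$ are uniformly Lipschitz and their images contain $[-\frac14,\frac14]^2$. Up to a set of measure $o(1)$, this square is thus covered by good squares of type $i_n$. Hence $\chi_n-A_{i_n}\to0$ in $L^1$ near $x_0$, which proves the claim.
\end{proof}

\subsection{Slow growth of oscillations for degenerate configurations}\label{sec:deg}
Let $K$ be as in \eqref{eq:degnormal}. In this subsection we denote points by $(x,y)$. Let $k_r(x)=r^{-2}(r-|x|)_+$, let $*$ denote convolution in $x$, and define
\[
\Theta(r)=\int_\Omega|k_r*\partial_1u_1|\di x\di y.
\]

\begin{proposition}[Growth per scale]\label{prop:growth}
Let $u\in\mathcal A_F$ satisfy \eqref{eq:lip}, and let $\sigma=\int_\Omega\dist(\nabla u,K)$. Then
\[
|\Theta(r/2)-\Theta(r)|\le C(K,\Lambda)\sqrt\sigma\qquad\text{for all }r\in(0,1].
\]
\end{proposition}

Heuristically, the level curves of $u_1$ move with velocity $v_i$ in phase $i$, if $y$ is regarded as time. Two neighbouring points of a level set have opposite signs of $\partial_1u_1$, so their velocities differ. A strictly concave function of their distance is then strictly concave in $y$. Periodicity permits this only at the expense of elastic energy.

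\begin{proof}
Fix $\delta\in(0,1]$. We will show that
\begin{equation}\label{eq:goal}
|\Theta(r/2)-\Theta(r)|\le C(\delta+\sigma/\delta).
\end{equation}
As $\Theta\le\Lambda$, the proposition follows by optimizing in $\delta$.

\emph{Step 1 (A problem on horizontal lines).} Let $\mathcal X$ be the set of $f\in BV_{\rm loc}(\R)$ with $f(x+1)=f(x)+F_{11}$. Write $\Var(f)=|Df|([0,1))$, let $\osc$ denote the essential oscillation, and set
\begin{align*}
\mathcal R(f)&=\delta r^2\Var(f)+\delta\int_0^{3r}\!\!\int_0^1\osc_{(x,x+\rho)}f\di x\di\rho,\\
\mathcal V(y)&=\min_{f\in\mathcal X}\ \frac12\int_0^1\big(u_1(x,y)-f(x)\big)^2\di x+\mathcal R(f).
\end{align*}
The functional $\mathcal R$ is convex and lower semicontinuous in $L^2$, so there is a unique minimizer $f(\cdot,y)$. Both the variation and the oscillation are submodular, that is,
\[
\mathcal R(\min\{f,\tilde f\})+\mathcal R(\max\{f,\tilde f\})\le\mathcal R(f)+\mathcal R(\tilde f).
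\]
Let $f$ and $\tilde f$ be the minimizers for two ordered data, with $f$ belonging to the smaller one. Replacing them by their minimum and maximum does not increase the sum of the two energies, so $f\le\tilde f$ by uniqueness. The solution map also commutes with translations and with the addition of constants. It follows that $f(x,y)$ is $\Lambda$-Lipschitz in each variable and that $w=u_1-f$ is $\Z^2$-periodic.

The function $\mathcal V$ is $1$-periodic. At each $y_0$ it is touched from above by the energy of the fixed competitor $f(\cdot,y_0)$. Since $u$ is smooth, $\mathcal V$ is therefore semiconcave. Its pointwise second derivative thus exists almost everywhere and satisfies
\begin{equation}\label{eq:periodic}
\int_0^1\mathcal V''\di y\ge0.
\end{equation}

Now fix $y$ and write $f=f(\cdot,y)$. Almost every level set of $f$ is discrete and consists of points where $f'$ exists and is non-zero. For a point $z$ of such a level set, let $z^*\in(z,\infty]$ be the next point of the same level set, with $z^*=\infty$ if there is none. Then $z^*$ is defined $|f'|\di z$-almost everywhere, and $f'(z)f'(z^*)<0$ if $z^*<\infty$. Where it is finite, $z\mapsto z^*$ is injective, preserves $f$, and commutes with integer shifts. By the coarea formula,
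\begin{equation}\label{eq:star}
\int_{(0,1)\cap\{z^*<\infty\}}|f'(z)|\psi(z^*)\di z\le\int_0^1|f'|\psi\di z\qquad\text{for periodic }\psi\ge0.
\end{equation}
Counting the last point of each level set in $(x,x+\rho)$ gives
\[
\osc_{(x,x+\rho)}f=\int_x^{x+\rho}|f'(z)|1_{\{z^*\ge x+\rho\}}\di z.
\]
After integration in $x$ and $\rho$ we obtain
\begin{equation}\label{eq:Rformula}
\mathcal R(f)=\delta\int_0^1|f'(z)|\,\phi(z^*-z)\di z,\qquad\phi(\lambda)=r^2+\int_0^{3r}\min\{\lambda,\rho\}\di\rho.
\end{equation}
This formula holds for every Lipschitz function in $\mathcal X$. The function $\phi$ is concave, and $\phi''=-1$ on $(0,3r)$. The key quantity is the variation carried by short excursions,
\[
S(y)=\int_B|f'|\di z,\qquad B=\{z\in(0,1):z^*-z\le2r\}.
\]

\emph{Step 2 (Short excursions control the growth).} Let $r'\in\{r,r/2\}$. For periodic $\psi\in BV_{\rm loc}(\R)$ we have $\mathcal R(f+t\psi)\le\mathcal R(f)+6|t|\delta r^2\Var(\psi)$. Minimality gives $|\int_0^1w\psi|\le6\delta r^2\Var(\psi)$. Since $k_{r'}'$ has total variation at most $16r^{-2}$, we infer that
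\[
|k_{r'}*\partial_1u_1-k_{r'}*f'|\le96\delta.
\]
Let $G$ be the set of points $z$ as in Step~1 whose level set has no other point within distance $2r$. By \eqref{eq:star}, $\int_{(0,1)\setminus G}|f'|\le2S$.

On each interval of length $2r$, the function $f'1_G$ has only one sign. Suppose, for instance, that $z<z'\le z+2r$ and $f'(z)>0>f'(z')$. If $f(z')\ge f(z)$, the value $f(z')$ is also taken in $[z,z')$. Otherwise $f(z)$ is also taken in $(z,z')$. So $z$ and $z'$ cannot both belong to $G$.

Hence there is no cancellation in $k_{r'}*(f'1_G)$, and $\Var(f)-4S\le\int_0^1|k_{r'}*f'|\le\Var(f)$. Altogether,
\begin{equation}\label{eq:step2}
\Big|\int_0^1|k_{r/2}*\partial_1u_1|\di x-\int_0^1|k_r*\partial_1u_1|\di x\Big|\le192\delta+4S(y).
\end{equation}

\emph{Step 3 (Inner variations).} Assume that $\mathcal V$ has a second-order expansion at $y$. Let $v$ be smooth and $1$-periodic. We use $f_t=f\circ({\rm id}+tv)^{-1}$ as a competitor at height $y+t$. This gives $\mathcal V(y+t)\le H(t)+\mathcal R(f_t)$, with equality at $t=0$, where by \eqref{eq:Rformula}
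\begin{align*}
H(t)&=\frac12\int_0^1\big(u_1(x+tv(x),y+t)-f(x)\big)^2(1+tv'(x))\di x,\\
\mathcal R(f_t)&=\delta\int_0^1|f'(z)|\,\phi\big(z^*-z+t(v(z^*)-v(z))\big)\di z.
\end{align*}
Where $z^*=\infty$, the last integrand does not depend on $t$. With $c=\partial_2u_1-\partial_1u_2$ we compute
\begin{align*}
H''(0)&=\int_0^1(v\partial_1u_1+\partial_2u_1)^2+w\big(v^2\partial_{11}u_1+2v\partial_{12}u_1+\partial_{22}u_1\big)+2wv'(v\partial_1u_1+\partial_2u_1)\di x\\
&=\int_0^1(v\partial_1u_1+\partial_2u_1)^2+w\,\partial_1\big(v^2\partial_1u_1+2v\partial_2u_1+\partial_2u_2\big)+w\,\partial_2c\di x.
\end{align*}
We integrate by parts, take symmetric second differences in $t$, and use the properties of $\phi$. This yields
\begin{multline}\label{eq:second}
\mathcal V''(y)+\delta\int_B|f'(z)|\big(v(z^*)-v(z)\big)^2\di z\\
\le\int_0^1(v\partial_1u_1+\partial_2u_1)^2-\partial_1w\,\big(v^2\partial_1u_1+2v\partial_2u_1+\partial_2u_2\big)+w\,\partial_2c\di x.
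\end{multline}
No derivative of $v$ appears here. By \eqref{eq:star} and dominated convergence, \eqref{eq:second} therefore holds for all bounded periodic Borel functions $v$.

We also use $f_t$ as a competitor at the fixed height $y$. The same computation, now without derivatives in $y$, gives
\[
0\le\int_0^1v^2(\partial_1u_1)^2-v^2\partial_1w\,\partial_1u_1\di x=\int_0^1v^2f'\,\partial_1u_1\di x.
\]
As $v$ is arbitrary,
\begin{equation}\label{eq:sign}
f'\,\partial_1u_1\ge0\quad\text{almost everywhere.}
\end{equation}

\emph{Step 4 (Choice of the velocity).} Let $q=\dist(\nabla u(\cdot,y),K)$. Put $v(x)=v_i$, where $i$ is the first index of a well nearest to $\nabla u(x,y)$. By \eqref{eq:degnormal}, the two brackets on the right of \eqref{eq:second} vanish if $\nabla u=A_i$ and $v=v_i$. Hence they are bounded by $Cq$. Moreover, $q$ and $\nabla w$ are bounded.

By \eqref{eq:sign} and \eqref{eq:star}, we have $\partial_1u_1(z,y)\,\partial_1u_1(z^*,y)\le0$ for $|f'|\di z$-almost every $z\in B$. If the same well $A_i$ is selected at $z$ and $z^*$, this forces $q(z)+q(z^*)\ge|\varrho_i|$. Otherwise $v(z)\ne v(z^*)$. In both cases
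\[
\big(v(z^*)-v(z)\big)^2+q(z)+q(z^*)\ge c_K>0.
\]
Using \eqref{eq:star} once more, we deduce from \eqref{eq:second} that
\[
c_K\,\delta S(y)\le-\mathcal V''(y)+C\int_0^1q\di x+\int_0^1w\,\partial_2c\di x.
\]
The wells are symmetric, so $|c|\le2\dist(\nabla u,K)$, and $\int_\Omega w\,\partial_2c=-\int_\Omega c\,\partial_2w\le C\sigma$. By \eqref{eq:periodic}, the integral of the right-hand side over $y\in(0,1)$ is thus at most $C\sigma$. Together with \eqref{eq:step2}, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:low}}\label{sec:prooflow}
\begin{proof}
In Steps~1 and~2 we consider a pair $(u,\chi)$ which satisfies \eqref{eq:lip}. We denote its energy by $E$, and we may assume that $E$ is smaller than a constant depending on $K,F,p$.

\emph{Step 1 (Non-degenerate configurations).} Since $|F-\int_\Omega\chi|\le E^{1/p}$ and $F\notin K$, we have $\mu(\Omega)\ge c_0>0$. Fix $r=2^{-k}$ and an integer $N$. We construct families of disjoint mixed squares of side length at most $r^j$, and denote their total area by $M_j$. For $j=0$ we use \eqref{eq:CZ}, so $M_0\ge c_0$.

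In any family, the squares with $\fint_Q|\nabla u-\chi|>\kappa r$ have total area at most $(\kappa r)^{-p}E$, by Jensen's inequality. We apply Proposition~\ref{prop:persist} to the other squares and obtain the next family, with
\[
M_{j+1}\ge\kappa\big(M_j-(\kappa r)^{-p}E\big).
\]
If $(\kappa r)^{-p}E\le\frac{c_0}2(\kappa/2)^N$, then by induction $M_N\ge c_0(\kappa/2)^N$. By Poincar\'e's inequality, a mixed square $Q$ of side $\ell$ satisfies $\|D\chi\|_{TV(Q)}\ge c|Q|/\ell$, so in this case $E\ge c\varepsilon r^{-N}M_N$. In either case,
\[
E\ge c\,(\kappa/2)^N\min\{r^p,\varepsilon r^{-N}\}.
\]
Take $N=\lceil\sqrt{pL}\,\rceil$ and $\frac12e^{-\sqrt{L/p}}<r\le e^{-\sqrt{L/p}}$. Then $\varepsilon r^{-N}\ge1$, and (i) follows with $C_{\rm low}=1+\log(2/\kappa)$.

\emph{Step 2 (Degenerate configurations).} We use the normal form \eqref{eq:degnormal} and claim that
\begin{equation}\label{eq:gap}
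\int_\Omega|\chi_{11}|\ge|F_{11}|+c_0
\end{equation}
for some $c_0>0$, if $E$ is small. If not, we pass to the limit in the volume fractions and use $\int_\Omega\det\nabla u=\det F$. This gives a convex combination $F=\sum_i\vartheta_iA_i$ with $\det F=0$ and $\sum_i\vartheta_i|\varrho_i|\le|\sum_i\vartheta_i\varrho_i|$. All $\varrho_i$ with $\vartheta_i>0$ then have the same sign. If two or more wells occurred, $F$ would be definite. So $F\in K$, a contradiction.

By periodicity $\Theta(1)=|F_{11}|$. Since $\|D\chi\|_{TV(\Omega)}\le\varepsilon^{-1}$, we also have
\[
\Theta(r)\ge\int_\Omega|\chi_{11}|-E^{1/p}-Cr\varepsilon^{-1}.
\]
Choose $r=2^{-k}$ with $\varepsilon^2/2<r\le\varepsilon^2$. Then \eqref{eq:gap} and Proposition~\ref{prop:growth} give
\[
\frac{c_0}2\le\Theta(2^{-k})-\Theta(1)\le Ck\,E^{1/(2p)}\le CL\,E^{1/(2p)}.
\]
This proves (ii), which is stronger than (i).

\emph{Step 3 (The general case).} If $F\notin K^\qc$, the energy is bounded below by a positive constant. By (F), part (i) is therefore proved for $m=d=2$.

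For general $m$ and $d$, choose $S\in\Z^{2\times m}$ and $T\in\Z^{d\times2}$ with $\det(S(A_i-A_j)T)\ne0$ for $i\ne j$ and $SFT\notin SKT$. This is possible because only the zeros of finitely many non-trivial polynomials have to be avoided. For almost every $z\in(0,1)^d$, the functions
\[
u_z(y)=Su(z+Ty),\qquad\chi_z(y)=S\chi(z+Ty)T
\]
are admissible for the wells $SKT$ and the datum $SFT$. By Fubini's theorem and the slicing of $BV$ functions, their energy is at most $C(E+\varepsilon)$ on average over $z$, where $E$ is the energy of $(u,\chi)$. The two-dimensional bound now gives (i).
\end{proof}

\begin{remark}
The number of wells plays no role in Proposition~\ref{prop:growth} or in Step~2. The bound (ii) thus holds for every finite set of symmetric $2\times2$ matrices of rank one which has no rank-one connections.
\end{remark}

\section{Upper bound}
By a \emph{laminate of order at most $N$} we mean a binary tree of depth at most $N$ whose nodes are matrices, each inner node being a convex combination of its two rank-one connected children. The root is the barycentre, and the leaves carry a probability measure $\nu$. We first locate the data $F\in K^\qc$. We then construct efficient laminates and convert them into competitors.

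\subsection{The admissible data}
We need the following consequence of the quasiconvex functions found by {\sc \v Sver\'ak} \cite{Sv92}. We include the short proof.

\begin{lemma}\label{lem:order}
Let $K$ be a finite set of symmetric $2\times2$ matrices and let $F\in K^\qc$. Then there are $A,B\in K$ with $A\le F\le B$ as quadratic forms.
\end{lemma}

\begin{proof}
By the Helmholtz decomposition there are smooth periodic functions $\varphi_j$ with $\dist(F+\nabla^2\varphi_j,K)\to0$ in $L^2$. Let ${\det}_+$ be the determinant on positive definite matrices and zero otherwise. For $\tau>0$, the gradient of $\varphi_j+\tau|x|^2/2$ maps the set where its Hessian is non-negative onto $\R^2$. Hence $\int_\Omega{\det}_+(\nabla^2\varphi_j+\tau\,{\rm Id})\ge\tau^2$, and ${\det}_+$ cannot vanish on $K-F+\tau\,{\rm Id}$. Letting $\tau\to0$ gives $B$. The same argument for $-K$ gives $A$.
\end{proof}

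\begin{lemma}[Location of the data]\label{lem:hull}
{\rm(a)} If $K$ is a degenerate $T_4$-configuration, then $K^\qc\subset\bigcup_i[J,A_i]$.

{\rm(b)} If $K$ is a non-degenerate $T_4$-configuration, there is a finite set $\mathcal J$ with two properties. Every element of $\mathcal J$ is an interior point of a rank-one segment from a well to an element of $\mathcal J$. Every $F\in K^\qc$ is the barycentre of a laminate of order at most two with leaves in $K\cup\mathcal J$.
\end{lemma}

The change of variables in Step~1 below is a version of the one used in \cite{CM03}.

\begin{proof}
(a) In the normal form \eqref{eq:degnormal}, any $F\in K^\qc$ is symmetric with $\det F=0$. If $F\ge0$, then $0\le F\le A_i$ for some $i$ by Lemma~\ref{lem:order}. As $A_i$ has rank one, $F\in[0,A_i]$. The case $F\le0$ is analogous.

(b) We use Lemma~\ref{lem:normal}(a) and the components $g,h$ from \eqref{eq:H}. For linear forms $\xi^*$ on $V$ and $\zeta^*$ on $W$, let $\Phi=(\xi^*g,\zeta^*h)$, and define the null Lagrangian $\Delta$ by $\Delta(\nabla u)=\det\nabla\Phi$. If $\xi\in V$ and $\zeta\in W$ span $\Pi(X)$, then
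\begin{equation}\label{eq:Delta}
\Delta(X)=\frac{\xi^*(\xi)\zeta^*(\zeta)}{\omega(\xi,\zeta)},\qquad\omega(\xi,\zeta)=\det(\pr\xi,\pr\zeta).
\end{equation}
We say that $K$ \emph{has a chart} if $\Delta>0$ on $K$ for some $\xi^*,\zeta^*$.

\emph{Step 1 (Configurations with a chart).} In this case $\Delta>0$ on $K^\qc$ and at the $J_i$. Complete $\xi^*$ and $\zeta^*$ to bases by forms $\xi^{**}$ and $\zeta^{**}$, and let $\Psi=(\xi^{**}g,\zeta^{**}h)$. For $X\in\mathcal H\cap\{\Delta>0\}$, let $\tilde X$ be the value of $\nabla\Psi(\nabla\Phi)^{-1}$ at $\nabla u=X$. This is a diagonal matrix, whose entries are the slopes of the lines $\Pi(X)\cap V$ and $\Pi(X)\cap W$. The map $X\mapsto\tilde X$ is continuous and injective. Two matrices are rank-one connected exactly if their images are, and in that case the segment between them is mapped onto the segment between the images. So the $\tilde J_i$ are the corners of a rectangle, and the $\tilde A_i$ prolong its sides cyclically.

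We claim that $F\in K^\qc$ implies $\tilde F\in\tilde K^\qc$. Take $u\in\mathcal A_F$ with \eqref{eq:lip} and $\chi$ such that $\sigma=\|\nabla u-\chi\|_{L^1}$ is small. Then $\Phi$ induces a map of degree one from $\R^2/\Z^2$ to a torus of area $\Delta(F)$, so $\Phi_\#(\det\nabla\Phi\di x)=\mathrm dy$. Consider the measure $G=\Phi_\#(\nabla\Psi\operatorname{adj}\nabla\Phi\di x)$. It is curl-free, because $\int\mathrm d\Psi_k\wedge\mathrm d(\psi\circ\Phi)=0$ for all test functions $\psi$. Its mean is $\tilde F$, because the entries of $\nabla\Psi\operatorname{adj}\nabla\Phi$ are null Lagrangians. Let $N_i(y)$ be the number of preimages of $y$ in $\{\chi=A_i\}$. The area formula gives
\[
\Big\|\sum_iN_i-1\Big\|_{L^1}+\Big\|G-\sum_iN_i\tilde A_i\di y\Big\|_{TV}\le C\sigma.
\]
As the $N_i$ are non-negative integers, $\dist(\sum_iN_i\tilde A_i,\tilde K)\le C|\sum_iN_i-1|$. Fine mollifications of $G$ are thus periodic gradients with mean $\tilde F$ whose distance from $\tilde K$ is arbitrarily small in $L^1$ as $\sigma\to0$. This proves the claim.

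By Lemma~\ref{lem:order}, applied to $\tilde K$ and to $\diag(1,-1)\tilde K$, each of the four closed quadrants with vertex $\tilde F$ contains a point of $\tilde K$. If $\tilde F$ lies strictly to the right of the rectangle, both right quadrants must contain the only well there. Then $\tilde F$ lies on the segment from that well to the rectangle. The other three sides are analogous. Hence $\tilde F$ lies in the rectangle or on a segment $[\tilde J_i,\tilde A_i]$, and (b) holds with $\mathcal J=\{J_1,\dots,J_4\}$.

\emph{Step 2 (Configurations without a chart).} If the bilinear form $\omega$ has rank one, then $\omega=\xi^*\otimes\zeta^*$ gives a chart. Otherwise $V$ and $W$ are the graphs of two matrices with invertible difference. After an affine change of the wells, $V=\Pi(R)$ and $W=\Pi(-R)$, where $R$ is the rotation by $\pi/2$. Then $\mathcal H$ is the set of symmetric matrices with determinant $-1$.

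Let $n_\alpha=(\cos\alpha,\sin\alpha)$. We describe $X\in\mathcal H$ by a maximal interval $(\alpha,\beta)$ of angles on which its quadratic form is positive. In the basis $n_\alpha,Rn_\alpha$ we have
\[
X=\begin{pmatrix}0&1\\1&-2\cot(\beta-\alpha)\end{pmatrix},\qquad Xn_\alpha=Rn_\alpha,\qquad Xn_\beta=-Rn_\beta.
\]
This identifies $\mathcal H$ with the strip $0<\beta-\alpha<\pi$ modulo $(\pi,\pi)$. Rank-one segments become horizontal and vertical segments.

Lift the closed polygon $J_4J_3J_2J_1J_4$ to the strip. Its edges are alternately horizontal and vertical, they are shorter than $\pi$, and each is prolonged beyond its endpoint to a well. After one turn the lift is displaced by $0$ or $\pm(\pi,\pi)$. Conjugation by $\diag(1,-1)$ acts as the reflection $(\alpha,\beta)\mapsto(-\beta,-\alpha)$. So we may assume that the lift is an ascending staircase or a positively oriented rectangle. We claim that there are increasing sequences with $a_{k+4}=a_k+\pi$ and $b_{k+4}=b_k+\pi$ such that the lifted wells are
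\begin{equation}\label{eq:ring}
(a_k,b_k)\ \text{ for even }k,\qquad(a_j,b_{j+4})\ \text{ for odd }j.
\end{equation}

For a staircase, name the vertices $(a_j,b_{j+1})$ and $(a_j,b_{j+3})$, with $j$ odd. The wells are $(a_j,b_{j+4})$ and $(a_{j+3},b_{j+3})$ for some $b_{j+4}>b_{j+3}$ and $a_{j+3}>a_{j+2}$. All these points lie in the strip, so $a_{j+3}<b_{j+3}<b_{j+4}<a_j+\pi=a_{j+4}<b_{j+5}$. This gives \eqref{eq:ring}.

For a rectangle, the wells are $(\alpha_2,\beta_1)$, $(\alpha_1,\beta_3)$, $(\alpha_3,\beta_4)$ and $(\alpha_4,\beta_2)$, with increasing $\alpha_i$ and $\beta_i$. Here $\alpha_4<\beta_2<\beta_3<\alpha_1+\pi$. If also $\beta_4<\beta_1+\pi$, then the $n_{\alpha_i}$ lie in an open half-plane, and so do the $n_{\beta_i}$. By \eqref{eq:Delta} there would be a chart. The case $\beta_4=\beta_1+\pi$ is excluded by \eqref{eq:K}. So $\beta_4>\beta_1+\pi$, and \eqref{eq:ring} holds with $a_i=\alpha_i$ and $(b_2,b_3,b_4,b_5)=(\beta_1,\beta_4-\pi,\beta_2,\beta_3)$. Indeed, $\beta_4-\pi<\alpha_3<\beta_2$ and $\beta_3<\alpha_2+\pi<\beta_1+\pi$.

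\emph{Step 3 (Conclusion without a chart).} If $X\le Y$, the positive directions of $X$ are positive for $Y$. By Lemma~\ref{lem:order}, a lift of $F\in K^\qc\setminus K$ therefore lies in a rectangle whose lower right and upper left corners are lifted wells. By \eqref{eq:ring}, these corners are $(a_k,b_k)$ and $(a_j,b_{j+4})$, with $k$ even and $k-j\in\{1,3\}$. The rectangle is contained in the strip. Writing $\langle i,l\rangle$ for the matrix $(a_i,b_l)$, its other two corners belong to the finite set
\[
\mathcal J=\{\langle i,i+1\rangle,\ \langle i,i+3\rangle:i\in\Z\}.
\]
This proves the second property. For the first, let $k$ be even. In each of the triples
\begin{align*}
&\langle k,k\rangle,\ \langle k-1,k\rangle,\ \langle k-3,k\rangle;&&\langle k-1,k+3\rangle,\ \langle k,k+3\rangle,\ \langle k+2,k+3\rangle;\\
&\langle k,k\rangle,\ \langle k,k+1\rangle,\ \langle k,k+3\rangle;&&\langle k-1,k+3\rangle,\ \langle k-1,k+2\rangle,\ \langle k-1,k\rangle,
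\end{align*}
the middle matrix lies inside a rank-one segment from a well to an element of $\mathcal J$. The middle matrices exhaust $\mathcal J$.
\end{proof}

\subsection{Explicit construction}
\subsubsection{The laminates}
\begin{lemma}\label{lem:laminate}
Let $F\in K^\qc$. For every large $N$ there is a laminate $\nu$ of order at most $N$ with barycentre $F$, whose nodes are bounded independently of $N$, such that
\[
\int\dist^p(X,K)\di\nu(X)\le\begin{cases}C\lambda^N&\text{if $K$ is a non-degenerate $T_4$-configuration,}\\CN^{-2p}&\text{if $K$ is a degenerate $T_4$-configuration.}\end{cases}
\]
Here $\lambda=\lambda(K)\in(0,1)$.
\end{lemma}

\begin{proof}
In the non-degenerate case, we start from the laminate in Lemma~\ref{lem:hull}(b) and split its leaves in $\mathcal J$ repeatedly. Each splitting moves a fixed fraction of their mass to $K$.

In the degenerate case we use the normal form of Lemma~\ref{lem:normal}(b). By Lemma~\ref{lem:hull}(a), one splitting reduces the problem to $F=0$. All matrices below are symmetric.

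\emph{Step 1 (Opening the configuration).} Since $A_1,A_2,A_3$ are independent, we can choose $Z_1$ such that the matrices defined by $Z_{i+1}=Z_i-\theta_iA_i$ satisfy
\begin{equation}\label{eq:Z}
\operatorname{cof}A_i:Z_i=0
\end{equation}
for $i=1,2,3$. We have $Z_5=Z_1$ and $\det Z_{i+1}=\det Z_i-\theta_i\operatorname{cof}A_i:Z_i$. Summing over $i$ shows that \eqref{eq:Z} holds for $i=4$ as well.

\emph{Step 2 (One cycle).} There are $c,C>0$, depending only on $K$, with the following property. Let $0<\delta\le c$ and $\eta=|X-\delta Z_1|\le c\delta$. Then $X$ is the barycentre of a laminate of order four with leaves $Y_1,\dots,Y_4,X'$, such that
\begin{equation}\label{eq:cycle}
|Y_i-A_i|\le C(\delta^2+\eta),\qquad|X'-\delta Z_1|\le C\delta^2,
\end{equation}
and the weight of $X'$ lies between $1-2\delta$ and $e^{-\delta/4}$.

To see this, write $X-\delta Z_1=\sum_is_iA_i$ with $|s_i|\le C\eta$, and put $t_i=\delta\theta_i+s_i\in[\delta\theta_i/2,2\delta\theta_i]$. Starting from $X_1=X$, let $\tau_i$ be the eigenvalue of $A_i-X_i$ of smallest modulus, and define
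\[
Y_i=A_i-\tau_i\,{\rm Id},\qquad X_{i+1}=X_i-t_i(Y_i-X_i).
\]
We check inductively that $X_i=\delta Z_i+\sum_{j\ge i}s_jA_j+O(\delta^2)$. If this holds for $i$, then by \eqref{eq:Z}
\[
\det(A_i-X_i)=\det X_i-\operatorname{cof}A_i:X_i=O(\delta^2+\eta).
\]
The other eigenvalue of $A_i-X_i$ is close to $\operatorname{tr}A_i\ne0$, so $\tau_i=O(\delta^2+\eta)$. Thus $Y_i-X_i=A_i+O(\delta)$ has rank one, and the formula for $X_{i+1}$ follows. Finally, $X_i=(t_iY_i+X_{i+1})/(1+t_i)$. So $X'=X_5$ has weight $\prod_i(1+t_i)^{-1}$, which lies in the asserted range.

\emph{Step 3 (Iteration).} We let $\delta$ increase slowly. Let $n=\lfloor(N-1)/4\rfloor$, $\Gamma=4(2p+1)$ and
\[
\delta_k=\Gamma\Big(\frac1{n-k}-\frac1n\Big),\qquad k_0\le k\le n-k_0.
\]
Then $\delta_k\le\Gamma/k_0$ and $0\le\delta_k-\delta_{k-1}\le\Gamma(n-k)^{-2}\le2\delta_k/k_0$. We start at $X=\delta_{k_0}Z_1$ and run the cycles with $\delta=\delta_{k_0},\dots,\delta_{n-k_0}$, each time from the leaf $X'$ of the preceding cycle. By \eqref{eq:cycle}, the cycle with index $k$ has
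\[
\eta\le C(\delta_{k-1}^2+\delta_k-\delta_{k-1}).
\]
So Step~2 applies throughout if $k_0=k_0(K,p)$ is large, and the leaves $Y_i$ of this cycle are within $C(n-k)^{-2}$ of the wells. The mass entering the cycle is at most
\[
\exp\Big(-\frac14\sum_{j=k_0}^{k-1}\delta_j\Big)\le C\Big(\frac{n-k}n\Big)^{2p+1},
\]
and a fraction at most $2\Gamma/(n-k)$ of it goes to the $Y_i$. Including the last leaf $X'$, we obtain
\[
\int\dist^p(X,K)\di\nu\le C\sum_k\Big(\frac{n-k}n\Big)^{2p+1}(n-k)^{-1-2p}+Cn^{-2p-1}\le Cn^{-2p}.
\]
The barycentre is $\delta_{k_0}Z_1=O(n^{-2})$. Subtracting it from all nodes gives barycentre zero and preserves the bound.
\end{proof}

\subsubsection{The competitors}
We realize a laminate by the classical construction on thin rhombi, see \cite{M99}, and keep track of the perimeters.

\begin{lemma}\label{lem:competitor}
Let $\nu$ be a laminate of order at most $N$ with barycentre $F$, whose nodes have norm at most $\Lambda$. For $0<\rho\le1/N$ and $\varepsilon<1/e$ we have
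\[
\Emin\le C\Big(\int\dist^p(X,K)\di\nu+(N\rho)^p+\varepsilon\,(CL/\rho)^N\Big),
\]
where $C=C(K,\Lambda,p)$. The competitor satisfies $u(x)=Fx$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
Consider a splitting $X=tA+(1-t)B$, where $A-B=a\otimes n$ and $|n|=1$. In orthonormal coordinates with $y_1=x\cdot n$, let $D=\{|y_1|/\rho+|y_2|<1\}$. Let $\psi$ be the pyramid function on $D$ which vanishes on $\partial D$ and has its apex, of height $2\rho t(1-t)$, above $(\rho(2t-1),0)$. It is affine on four triangles. The matrix $X+\nabla(a\psi)$ is within $C\rho$ of $A$ on the fraction $t$ of $D$, and within $C\rho$ of $B$ on the rest.

Translates of $2^{-j}D$ form nested tilings of the plane. Given a convex polygon $P\subset\Omega$, select the maximal tiles in $P$ with $2^{-j}\ge\varepsilon$, and add the rescaled copy of $a\psi$ on each of them. The selected tiles of generation $j$ lie within $C2^{-j}$ of $\partial P$. Their total area is thus at most $C2^{-j}\Per(P)$, and their total perimeter is at most $C\Per(P)/\rho$. There are at most $CL$ generations. Hence the new triangles have total perimeter at most $CL\Per(P)/\rho$. The uncovered part of $P$ has area at most $C\varepsilon\Per(P)$.

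Start with $u(x)=Fx$ on $P=\Omega$, and repeat this procedure on the new triangles, following the tree. On the triangles assigned to a leaf, $\nabla u$ is within $CN\rho$ of that leaf, and their total area is at most its weight. There we let $\chi$ be a well nearest to the leaf. Elsewhere we put $\chi=A_1$. The total perimeter of all triangles is at most $(CL/\rho)^N$. The uncovered set has area at most $C\varepsilon(CL/\rho)^N$, and $\nabla u$ is bounded on it. This gives the estimate.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upp}}
\begin{proof}
We combine Lemmas~\ref{lem:laminate} and~\ref{lem:competitor}. In case (i), take $N=\lfloor\sqrt{pL}/2\rfloor$ and $\rho=e^{-\sqrt{L/p}}$. Then
\[
\Emin\le C\big(\lambda^N+N^pe^{-\sqrt{pL}}+\varepsilon^{1/2}(CL)^N\big),
\]
and the claim follows with $C_{\rm upp}=\frac12\min\{1,\log\lambda^{-1}\}$.

In case (ii), take $N=\lfloor L/(10\log L)\rfloor$ and $\rho=N^{-3}$. For small $\varepsilon$ we have $(CL/\rho)^N\le L^{5N}\le\varepsilon^{-1/2}$. Therefore
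\[
\Emin\le C(N^{-2p}+\varepsilon^{1/2})\le C\Big(\frac{\log L}L\Big)^{2p}.\qedhere
\]
\end{proof}

\begin{remark}[Sharpness]\label{rem:open}
The exponents $1/2$ and $2p$ in the two theorems are optimal, but three questions remain. First, the constant $\kappa$ in Proposition~\ref{prop:persist} comes from a compactness argument, so $C_{\rm low}$ is not explicit and is not matched with $C_{\rm upp}$. Second, the bounds in the degenerate case differ by the factor $(\log\log\varepsilon^{-1})^{2p}$. It arises because each of our $N$ laminations uses about $\log N$ dyadic scales, and we do not know whether this is necessary. Third, for matrices larger than $2\times2$ we prove the lower bound but give no classification.
\end{remark}

\end{document}
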